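\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\loc}{\mathrm{loc}}
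\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large-data diffusive limit of the Vlasov--Poisson--Boltzmann system]{Diffusive Limit of the Vlasov--Poisson--Boltzmann System for Large Data: Mixtures, Boundaries and All Cutoff Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the full range of cutoff potentials, the incompressible Navier--Stokes--Fourier--Poisson limit of the Vlasov--Poisson--Boltzmann system has been known for small and regular perturbations of a Maxwellian. We remove both smallness and regularity. Let $-3<\gamma\le1$, and consider any finite mixture of charged species, with arbitrary masses, in the whole space or in a bounded domain with Maxwell reflection. We prove that every family of renormalized solutions whose initial relative entropy and electric energy are $O(\e^2)$ converges, along a subsequence and globally in time, to a finite-energy weak solution of the Navier--Stokes--Fourier--Poisson system with Ohm's law. The convergence is strong, although the data are not prepared. The main new tool is a bound in $L^2_tH^s_x$, $s<1/4$, uniform in the Knudsen number $\e$, for the velocity averages of the truncated fluctuation. It gives a short and self-contained proof of nonlinear compactness in the presence of the electric force.
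\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}
\hspace*{\fill}

This paper concerns the Vlasov--Poisson--Boltzmann (VPB) system for $N\ge1$ species in the diffusive scaling
\begin{equation}\label{VPB}
\left\{
\begin{aligned}
&\e\pt_tF_i^\e+v\cdot\nabla_xF_i^\e+\e\frac{z_i}{m_i}E^\e\cdot\nabla_vF_i^\e=\frac1\e\sum_{j=1}^NQ_{ij}(F_i^\e,F_j^\e),\\
&E^\e=-\nabla_x\phi^\e,\qquad-\e\Delta_x\phi^\e=\sum_{i=1}^Nz_i\int_{\R^3}F_i^\e\dd v-\bar z,\\
&F_i^\e(0,x,v)=F^\e_{i,0}(x,v).
\end{aligned}\right.
\end{equation}
Here $x\in\Omega$, $v\in\R^3$, and $\e\in(0,1]$ is the Knudsen number. The $i$-th species has mass $m_i>0$ and charge $z_i\in\R$. Its equilibrium is
\[
\mu_i(v)=c_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2},\qquad c_i>0,\quad\sum_ic_i=1 .
\]
We put $\bar m=\sum_ic_im_i$ and $\bar z=\sum_ic_iz_i$. If $\bar z\ne0$, the equilibrium is neutralized by a fixed background. The collision operators are
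\begin{gather*}
Q_{ij}(F,H)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b_{ij}\big[F(v')H(v_*')-F(v)H(v_*)\big]\dd v_*\dd\omega,\\
v'=v-\frac{2m_j}{m_i+m_j}[(v-v_*)\cdot\omega]\omega,\qquad v_*'=v_*+\frac{2m_i}{m_i+m_j}[(v-v_*)\cdot\omega]\omega .
\end{gather*}
The factor $b_{ij}=b_{ji}$ is a function of $|\cos\vartheta|=|\omega\cdot(v-v_*)|/|v-v_*|$, and throughout the paper
\[
-3<\gamma\le1,\qquad0<b_{ij}\le C|\cos\vartheta|\quad\text{a.e.}
\]
The choice $N=m_1=z_1=1$ is the usual model of an electron gas in a constant ion background.

The domain $\Omega$ is either $\R^3$ or a smooth bounded domain with outer normal $n(x)$. In the second case we impose, for $x\in\pt\Omega$ and $v\cdot n<0$,
\begin{equation}\label{BC}
F_i^\e(v)=(1-\alpha_\e)F_i^\e\big(v-2(v\cdot n)n\big)+\alpha_\e\overline G{}_i^\e\mu_i(v),\qquad
\overline G{}^\e_i=\frac{\int F_i^\e(v\cdot n)_+\dd v}{\int\mu_i(v\cdot n)_+\dd v},\qquad\phi^\e=0 .
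\end{equation}
The number $\alpha_\e\in(0,1]$ is the accommodation coefficient.

As $\e\to0$, the fluctuation $(F^\e-\mu)/\e$ should be described by the incompressible Navier--Stokes--Fourier--Poisson (NSFP) system. For small classical solutions in $\R^3$, this was proved for hard spheres by Guo, Jiang and Luo \cite{GJL} and by Li, Yang and Zhong \cite{LYZ}; see \cite{FJ} for two species. Wu, Zhou and Li \cite{WZL} reached the full range $-3<\gamma\le1$ for one species, with data that are small in weighted $H^2_{x,v}$ and $W^{2,\infty}_{x,v}$ norms. Recent work on related systems, such as \cite{LXZ}, is also perturbative. In these results the Reynolds number of the limiting flow is small.

For flows of arbitrary size, the natural global solutions are the renormalized solutions of DiPerna and Lions \cite{DL1}. For a single neutral gas, the program of Bardos, Golse and Levermore \cite{BGL} was completed, after \cite{LiM,GL}, by Golse and Saint-Raymond \cite{GS1,GS2} and by Levermore and Masmoudi \cite{LeM}. Bounded domains were treated in \cite{MS,SR,JM}. The central step is to show that the square of the fluctuation does not concentrate. It relies on a mixing property of free transport, which the force term $E\cdot\nabla_v$ disrupts.

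The closest earlier work for plasmas is the monograph of Ars\'enio and Saint-Raymond \cite{AS}, which treats the more singular coupling with Maxwell's equations. They recover compactness from the regularity of the gain term and from hypoelliptic estimates. Their convergence theorems are stated in the whole space, for the Maxwellian cross-section and for equal masses. For one species they obtain weak convergence to weak solutions. For two species they obtain dissipative solutions, and they indicate that less singular regimes can be approached by similar arguments.

Here we prove the large-data limit of \eqref{VPB} for all cutoff potentials, for all mixtures, with or without walls, and in the strong topology.

\subsection{Notations}
\hspace*{\fill}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\e$. The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$. The symbol $L^p_\loc$ means $L^p((0,T)\times K)$ for every $T<\infty$ and every bounded measurable $K\subset\Omega$. In particular $K=\Omega$ is allowed if $\Omega$ is bounded.

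We regard the species index as part of the velocity, and put $\V=\R^3\times\{1,\dots,N\}$. Thus $F^\e$, $\mu$, $m$ and $z$ are functions on $\V$, and $\one_i$ is the indicator of the $i$-th species. Let
\[
w=(1+|v|^2)^{1/2},\qquad\av f=\sum_i\int_{\R^3}f_i\mu_i\dd v,\qquad\T=\e\pt_t+v\cdot\nabla_x .
\]
In collision integrals, $f,f_*,f',f'_*$ stand for $f_i(v),f_j(v_*),f_i(v'),f_j(v'_*)$. We set
\[
\D f=f'+f'_*-f-f_*,\qquad\I[Z]=\sum_j\iint Z\,|v-v_*|^\gamma b_{ij}\mu_j(v_*)\dd v_*\dd\omega,\qquad\aav Z=\av{\I[Z]} .
\]
The measure $\aav\cdot$ is invariant under the exchange of the two particles, and under the exchange of primed and unprimed velocities. We have $\I[w_*^\ell]\sim w^\gamma$ for each $\ell\ge0$, and $w\lesssim w'w'_*$. Hence
\begin{equation}\label{moments}
\aav{w^\ell|f_*|}\lesssim\av{w^\gamma|f|},\qquad\aav{w^\ell(|f'|+|f'_*|)}\lesssim\av{w^{\ell+\gamma}|f|} .
\end{equation}

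The linearized operator is $Lf=-\I[\D f]$, so that $\av{fLf}=\frac14\aav{(\D f)^2}$. Its null space $\mathrm N(L)$ consists of the functions
\begin{equation}\label{null}
\rho_i+m\,u\cdot v+\theta\,\frac{m|v|^2-3}2 .
\end{equation}
We call $U=(\rho_1,\dots,\rho_N,u,\theta)$ the coefficients of \eqref{null}, and put $\bar\rho=\sum_ic_i\rho_i$. The orthogonal projection of $L^2(\mu)$ onto $\mathrm N(L)$ is $\bP$. Define
\[
A=m\Big(v\otimes v-\frac{|v|^2}3\mathbb I\Big),\qquad\zeta_0=\frac{m|v|^2-5}2,\qquad\zeta_i=\frac{\one_i}{c_i}-1\quad(1\le i\le N).
\]
The entries of $A$ and $v\zeta_i$ are orthogonal to $\mathrm N(L)$. By Lemma \ref{coercive} and the Lax--Milgram theorem, they have unique preimages under $L$ in $L^2(w^\gamma\mu)\cap\ker\bP$. The transport coefficients are
\[
\lambda=\tfrac1{10}\av{A:L^{-1}A}>0,\qquad\kappa_{ij}=\tfrac13\av{v\zeta_i\cdot L^{-1}(v\zeta_j)}\quad(0\le i,j\le N).
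\]
The matrix $(\kappa_{ij})$ is symmetric and nonnegative, and its kernel is spanned by $(0,c_1,\dots,c_N)$.

\subsection{Main Results}
\hspace*{\fill}

Write $F^\e=\mu G^\e$ and $h(G)=G\log G-G+1$. The scaled free energy, the entropy dissipation and the Darroz\`es--Guiraud information are
\begin{gather*}
\mathcal H^\e=\int_\Omega\Big(\frac{\av{h(G^\e)}}{\e^2}+\frac{|E^\e|^2}2\Big)\dd x,\qquad
\mathcal D^\e=\frac1{4\e^4}\int_\Omega\Big\langle\!\!\Big\langle(G'G'_*-GG_*)\log\frac{G'G'_*}{GG_*}\Big\rangle\!\!\Big\rangle\dd x,\\
\mathcal E^\e=\int_{\pt\Omega}\big\langle(v\cdot n)_+G^\pt\log(G^\pt/\overline G)\big\rangle\dd S .
\end{gather*}
Here $G=G^\e$, and $G^\pt$ is its trace on $\pt\Omega$. Boundary terms are absent if $\Omega=\R^3$.

\begin{definition}\label{def}
A pair $(F^\e,E^\e)=(\mu G,E)$ with $G\ge0$ is a \emph{renormalized solution} of \eqref{VPB}--\eqref{BC} if it has the following properties.

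(i) The field $E\in L^\infty(\R_+;L^2(\Omega))$ is a gradient, its potential lies in $H^1_0(\Omega)$ if $\Omega$ is bounded, and $\e\dv E=\av{z(G-1)}$.

(ii) For every $\beta\in C^1([0,\infty))$ that is constant near infinity,
\begin{equation}\label{ren}
\T(\beta(G)\mu)+\dv_v\Big(\e\frac zmE\beta(G)\mu\Big)=\e zE\cdot v\big(G\beta'(G)-\beta(G)\big)\mu+\frac1\e\beta'(G)\I[G'G'_*-GG_*]\mu .
\end{equation}
This is meant in the sense of Green's formula for test functions in $C^1_c([0,\infty)\times\overline\Omega\times\V)$, with initial value $\beta(G^\e_0)$ and boundary value $\beta(G^\pt)$. The trace satisfies \eqref{BC}.

(iii) For each $i$, the identity $\e\pt_t\av{\one_iG}+\dv\av{\one_ivG}=0$ holds against test functions in $C_c^1([0,\infty)\times\overline\Omega)$, with initial value $\av{\one_iG_0^\e}$.

(iv) For almost every $t>0$,
\begin{equation}\label{entropy}
\mathcal H^\e(t)+\int_0^t\Big(\mathcal D^\e+\frac{\alpha_\e}{\e^3}\mathcal E^\e\Big)\dd\tau\le\mathcal H^\e(0).
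\end{equation}
\end{definition}

Local conservation of momentum and energy is not assumed. The reflection law will be used only through (iii) and (iv).

To state the limit system, we associate with $(U,E)$ the quantities
\[
\sigma_0=\tfrac32\theta-\bar\rho,\qquad\sigma_i=\rho_i-\bar\rho,\qquad Y_0=\nabla\theta,\qquad Y_i=c_i(\nabla\rho_i-z_iE)\quad(1\le i\le N).
\]
The NSFP system for the mixture is
\begin{equation}\label{NSFP}
\left\{
\begin{aligned}
&\bar m(\pt_tu+u\cdot\nabla u)-\lambda\Delta u+\nabla p=\Big(\sum_ic_iz_i\rho_i\Big)E,\qquad\dv u=0,\\
&\pt_t\sigma_i+u\cdot\nabla\sigma_i=\dv\sum_{j=0}^N\kappa_{ij}Y_j\qquad(0\le i\le N),\\
&\nabla(\bar\rho+\theta)=\bar zE,\qquad E=-\nabla\phi,\qquad-\Delta\phi=\sum_ic_iz_i\rho_i .
\end{aligned}\right.
\end{equation}
In a bounded domain the masses $\int_\Omega\rho_i\dd x$ are conserved, and on $\pt\Omega$
\begin{equation}\label{NSFPbc}
u=0,\qquad\theta=0,\qquad\phi=0,\qquad n\cdot\sum_{j=0}^N\kappa_{ij}Y_j=0\quad(1\le i\le N).
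\end{equation}
In the weak formulation, the momentum equation is tested with divergence-free fields in $C_c^\infty([0,\infty)\times\Omega)$, and the equation for $\sigma_0$ with functions in $C_c^\infty([0,\infty)\times\Omega)$. The equations for $\sigma_1,\dots,\sigma_N$ are tested with functions in $C_c^\infty([0,\infty)\times\overline\Omega)$, which encodes the last condition in \eqref{NSFPbc}.

\begin{theorem}[Large-data limit]\label{main}
Let $-3<\gamma\le1$. Let $\Omega=\R^3$, or let $\Omega$ be smooth and bounded and $\alpha_\e/\e\to\infty$. Let $(F^\e,E^\e)$, $\e\to0$, be any sequence of renormalized solutions with
\begin{equation}\label{data}
\sup_\e\mathcal H^\e(0)<\infty .
\end{equation}
Then, along a subsequence, $\mathcal H^\e(0)$ converges to a number $\mathcal H_0$, the functions $(G_0^\e-1)/\e$ converge in distributions to some $g_0\in L^2(\Omega;L^2(\mu))$, and
\begin{equation}\label{conv}
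\begin{aligned}
&\frac{F^\e-\mu}\e\to\Big(\rho_i+m\,u\cdot v+\theta\frac{m|v|^2-3}2\Big)\mu&&\text{strongly in }L^1_\loc\big(L^1((1+|v|^2)\dd v)\big),\\
&E^\e\to E&&\text{strongly in }L^p_\loc,\quad1\le p<2 .
\end{aligned}
\end{equation}
The limit satisfies $U,E\in L^\infty(\R_+;L^2(\Omega))$ and $U\in L^2(0,T;H^1(\Omega))$ for all $T$. It is a global weak solution of \eqref{NSFP}--\eqref{NSFPbc}. The initial values of $u$, of $\sigma_i$ and of the masses are those given by the coefficients of $\bP g_0$, after Leray projection in the case of $u$. For almost every $t>0$,
\begin{equation}\label{energy}
\frac12\int_\Omega\Big(\sum_ic_i\rho_i^2+\bar m|u|^2+\frac32\theta^2+|E|^2\Big)(t)\dd x+\int_0^t\!\!\int_\Omega\Big(\lambda|\nabla u|^2+\sum_{i,j=0}^N\kappa_{ij}Y_i\cdot Y_j\Big)\dd x\dd\tau\le\mathcal H_0 .
\end{equation}
\end{theorem}

The second result is the estimate behind Theorem \ref{main}. Fix a smooth function $\Gamma$ on $[0,\infty)$ with
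\[
0\le\Gamma'\le1,\qquad\Gamma(G)=G-1\ \text{ on }[0,2],\qquad\Gamma'=0\ \text{ on }[3,\infty),
\]
and define the truncated fluctuation $\tilde g^\e=\Gamma(G^\e)/\e$.

\begin{theorem}[Uniform regularity]\label{reg}
Let $-3<\gamma\le1$, $0<s<\frac14$ and $2\le p<\frac73$. Let $T>0$, $\psi\in C_c^\infty(\Omega)$ and $\zeta\in W^{1,\infty}(\V)$. Every renormalized solution with $\mathcal H^\e(0)\le C_0$ satisfies
\[
\big\|\psi\av{\zeta\tilde g^\e}\big\|_{L^2(0,T;H^s(\R^3))}+\big\|\psi\av{|\tilde g^\e|}\big\|_{L^p((0,T)\times\Omega)}\le C,
\]
where $C$ does not depend on $\e\in(0,1]$, on $\alpha_\e$, or on the solution.
\end{theorem}

\begin{remark}
For $N=m_1=z_1=1$, put $\kappa=\frac25\kappa_{00}$. Then \eqref{NSFP} is the system of \cite{WZL}:
\begin{gather*}
\pt_tu+u\cdot\nabla u-\lambda\Delta u+\nabla p=\rho\nabla\theta,\qquad\dv u=0,\\
(\pt_t+u\cdot\nabla)\big(\tfrac32\theta-\rho\big)=\tfrac52\kappa\Delta\theta,\qquad\Delta(\rho+\theta)=\rho .
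\end{gather*}
If $F_0^\e=\mu+\e\sqrt\mu f_0^\e\ge0$, then $\mathcal H^\e(0)\le\|f_0^\e\|_{L^2_{x,v}}^2+\frac12\|E_0^\e\|^2_{L^2_x}$. So \eqref{data} only asks that the data be bounded in $L^2$.

For two species with $m_i=1$, $z_i=\pm1$, $c_i=\frac12$ and a common kernel, the charge density $\varrho=\dv E$ obeys $\pt_t\varrho+\dv j=0$, with Ohm's law $j=\varrho u+\kappa_{11}(E-\nabla\varrho)$. For unequal masses, the coefficients $\kappa_{0i}$ add thermoelectric effects.
\end{remark}

\begin{remark}
If the data are well prepared, in the sense that $\mathcal H_0$ is the energy of the initial fluid state, then \eqref{energy} is Leray's energy inequality. In general $\mathcal H_0$ also contains the energy of the initial layers, as in \cite{GS2,LeM}. Extraction of a subsequence is needed because no uniqueness theorem is available in this class.
\end{remark}

\begin{remark}
The theorems apply to every family satisfying Definition \ref{def}, and we do not revisit the existence theory. Global renormalized solutions of the one-species VPB system were constructed by Lions \cite{Li94} and Mischler \cite{Mi1}. See \cite{Mi2} for Maxwell reflection, \cite{Li93,AS} for a Maxwellian state at infinity, and \cite{LN} for neutral mixtures. We know of no written version of the construction that combines unequal masses with a field.
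\end{remark}

\subsection{Main Ideas and Innovations}
\hspace*{\fill}

Several ingredients are borrowed. The square-root fluctuation, the relaxation identity \eqref{ident} and the logarithmic velocity cutoff come from \cite{GS2}. The symmetrization of the conservation defects goes back to \cite{GL,GS1}, and the use of the Darroz\`es--Guiraud information to \cite{MS}. The three main steps are as follows.

\subsubsection{Uniform $H^s$-estimate}
The truncated fluctuation solves
\[
\T(\tilde g\mu)=S_0+\dv_vS_1+S_2 .
\]
The terms $S_0$ and $S_1$ are bounded in $L^2$; the force term is of this type because $\e\tilde g$ is bounded. The term $S_2$ is only in $L^1$, but its norm is $O(\e)$. Since $\|\tilde g\|_{L^\infty}=O(1/\e)$, the product of these two norms is $O(1)$. This is enough to run the $L^2$ averaging argument of \cite{GLPS,DL2} at each frequency, with constants independent of $\e$. No compactness in $v$ is needed beforehand. Averaging was used to gain integrability in the perturbative diffusive limit in \cite{EGKM}.

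\subsubsection{From averages to uniform integrability}
The same argument applies to $|\tilde g|$, so $y=\av{|\tilde g|}$ is bounded in $L^p$ for some $p>2$. By Markov's inequality, $|\tilde g|\le y/r$ outside a set of velocities of measure $r$. The relaxation estimate shows that such a small set carries little of the $L^2$ norm. This proves uniform integrability of the squared fluctuation, for hard and soft potentials at once. The transport coefficients enter only through the Lax--Milgram theorem.

\subsubsection{Decay of plasma oscillations}
Unprepared data create waves of frequency $1/\e$. We show that the limiting covariance operator of the oscillating temperature is a Hilbert--Schmidt operator that commutes with the Laplacian. In $\R^3$ it must vanish, which is a form of the RAGE argument used in \cite{Fe}. In a bounded domain it produces Dirichlet eigenfunctions whose gradient vanishes at the wall, so it vanishes again. Damping by the wall was found in \cite{DGLM}, and the role of the temperature was observed in \cite{JM}. Our argument needs no boundary layer construction.

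\medskip
Section \ref{sec2} contains the weighted estimates in the velocity variable. Section \ref{sec3} proves Theorem \ref{reg} and uniform integrability. Section \ref{sec4} establishes strong convergence, and Section \ref{sec5} completes the proof of Theorem \ref{main}.

\section{Weighted \texorpdfstring{$L^2_v$}{L2} Estimate for the Fluctuation}\label{sec2}

In this section and the next we drop the superscript $\e$. Constants may depend on the bound \eqref{data}. Put
\[
g=\frac2\e(\sqrt G-1),\qquad q=\frac2{\e^2}\big(\sqrt{G'G'_*}-\sqrt{GG_*}\big),\qquad\eta=\frac{\av{h(G)}}{\e^2},\qquad a^2=\av{g^2},\qquad d^2=\aav{q^2}.
\]
We have $h(G)\ge(\sqrt G-1)^2$ and $(X-Y)\log(X/Y)\ge4(\sqrt X-\sqrt Y)^2$. So $a^2\le4\eta$ and $\frac14\int d^2\dd x\le\mathcal D^\e$, and \eqref{entropy} gives
\begin{equation}\label{apriori}
\|\eta\|_{L^\infty_tL^1_x}+\|a\|_{L^\infty_tL^2_x}+\|E\|_{L^\infty_tL^2_x}+\|d\|_{L^2_{t,x}}\lesssim1 .
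\end{equation}
The definitions yield the identities
\begin{equation}\label{ident}
\begin{gathered}
\frac{G-1}\e=g+\frac\e4g^2,\qquad\D g=\e q-\frac\e2(g'g'_*-gg_*),\\
G'G'_*-GG_*=\e^2q\sqrt{GG_*}+\frac{\e^4}4q^2 .
\end{gathered}
\end{equation}
We also have $|\tilde g|\lesssim\min\{|g|,1/\e\}$, and $|g|\lesssim\sqrt\Lambda\,|\tilde g|$ on $\{G\le\Lambda\}$ for $\Lambda\ge2$.

The main result of this section is the following.

\begin{proposition}\label{weighted}
For almost every $(t,x)$,
\begin{gather}
\av{w^{-3}|\IP g|^2}^{1/2}\lesssim\e(d+a^2),\qquad\av{w^\gamma|\IP g|^2}^{1/2}\lesssim\e\big(d+\av{wg^2}\big),\label{relax}\\
\av{w^2g^2}\lesssim\eta+d .\label{w2}
\end{gather}
Moreover, for each $\ell\ge0$, uniformly in $\Lambda\ge e^2$ and in the measurable set $B\subset\V$,
\begin{equation}\label{small}
\av{wg^2\one_B}+\av{w^\ell\tilde g^2\one_B}\lesssim\frac\eta{\sqrt{\log\Lambda}}+\sqrt\Lambda\,(d+a^2)\av{\one_B}^{1/4} .
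\end{equation}
\end{proposition}

We first record the coercivity of $L$. The passage from one species to several follows the idea of \cite{DJMZ}.

\begin{lemma}\label{coercive}
Let $-3<\gamma'\le1$. There is $r_0>0$ such that, for all $f\in L^2(w^{\gamma'}\mu)$,
\[
\av{w^{\gamma'}|\IP f|^2}\lesssim\aav{|v-v_*|^{\gamma'-\gamma}\one_{|v-v_*|\ge r_0}(\D f)^2}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|^2=\av{w^{\gamma'}f^2}$, and let $\mathfrak a(f)$ be the right-hand side with $r_0=0$. Then $\mathfrak a(f)\lesssim\|f\|^2$. For one species, $\|\IP f\|^2\lesssim\mathfrak a(f)$ is the classical spectral estimate; see \cite{Grad} for $\gamma'\ge0$ and \cite{Guo} for $\gamma'<0$.

Apply it to the terms $i=j$ of $\mathfrak a$, after rescaling $v$. This gives $\|f-f^0\|^2\lesssim\mathfrak a(f)$ for some $f^0$ of the form $f^0_i=\rho_i+m_iu_i\cdot v+\theta_im_i|v|^2/2$. Hence $\mathfrak a(f^0)\lesssim\mathfrak a(f)$. For the pair $(i,j)$ we have
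\[
\D f^0=\psi(v')-\psi(v),\qquad\psi(v)=m_i(u_i-u_j)\cdot v+m_i(\theta_i-\theta_j)|v|^2/2 .
\]
This vanishes identically only if $u_i=u_j$ and $\theta_i=\theta_j$. The functions $f^0$ form a finite-dimensional space, so $\|\IP f^0\|^2\lesssim\mathfrak a(f^0)$. Since $\bP$ is bounded for $\|\cdot\|$, we get $\|\IP f\|^2\lesssim\mathfrak a(f)$.

Finally, $\D f=\D\IP f$ and $|v'-v'_*|=|v-v_*|$. So the region $|v-v_*|<r_0\le1$ contributes at most $Cr_0^{3+\gamma'}\|\IP f\|^2$ to $\mathfrak a(f)$. This is absorbed if $r_0$ is small.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{weighted}}]
\emph{Step 1. The first bound in \eqref{relax}.}
Use Lemma \ref{coercive} with $\gamma'=\min\{\gamma,0\}$, and insert the formula for $\D g$ from \eqref{ident}. On $\{|v-v_*|\ge r_0\}$ both $|v-v_*|^{\gamma'-\gamma}$ and $|v-v_*|^{\gamma'}$ are bounded. Hence the term with $q$ contributes $C\e^2d^2$, and the quadratic terms contribute $C\e^2a^4$.

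\emph{Step 2. Weights.}
Let $\mathcal O=\{G\le\Lambda e^{m|v|^2/8}\}$. On $\mathcal O$ we have $|g|\lesssim\e^{-1}\sqrt\Lambda e^{m|v|^2/16}$. Also $|\bP g|\lesssim aw^2$. Write $g^2\le|g||\bP g|+|g||\IP g|$. By Step 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{inside}
\begin{aligned}
\av{w^\ell g^2\one_{B\cap\mathcal O}}&\lesssim a^2\av{w^{2\ell+4}\one_B}^{1/2}+\sqrt\Lambda\,(d+a^2)\av{w^{2\ell+3}e^{m|v|^2/8}\one_B}^{1/2}\\
&\lesssim\sqrt\Lambda\,(d+a^2)\av{\one_B}^{1/4}.
\end{aligned}
\end{equation}
Outside $\mathcal O$ we have $G\ge e^2$, so $g^2\sim G/\e^2$ and $G\log G\le2h(G)$. Therefore, on $\mathcal O^c$,
\begin{equation}\label{outside}
(\log\Lambda+w^2)g^2\lesssim\frac{h(G)}{\e^2},\qquad w^\ell\tilde g^2\lesssim\frac{w^\ell}{G}g^2\lesssim g^2 .
\end{equation}
Since $w\sqrt{\log\Lambda}\le\log\Lambda+w^2$, the bounds \eqref{inside} and \eqref{outside} give \eqref{small}. With $\Lambda=e^2$, $B=\V$ and $\ell=2$, they give \eqref{w2}.

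\emph{Step 3. The second bound in \eqref{relax}.}
Now $\av{wg^2}$ is finite almost everywhere. Repeat Step 1 with $\gamma'=\gamma$, using $|v-v_*|^\gamma\one_{|v-v_*|\ge r_0}\lesssim ww_*$.
\end{proof}

We close with a decomposition of the collision term. Let $|\beta'|\le1$, with $\beta'$ supported in $[0,3]$. By \eqref{ident} and $\sqrt{G_*}=1+\frac\e2g_*$,
\begin{equation}\label{coll}
\frac1{\e^2}\beta'(G)\I[G'G'_*-GG_*]=\beta'(G)\sqrt G\,\I[q]+\e R,\qquad R=\tfrac12\beta'(G)\sqrt G\,\I[qg_*]+\tfrac\e4\beta'(G)\I[q^2].
\end{equation}
By \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{collbd}
|\I[q]|^2\lesssim w\,\I[q^2],\qquad\av{|R|}\lesssim d\av{wg^2}^{1/2}+\e d^2 .
\end{equation}
In particular, $\av{|R|}$ is bounded in $L^1_\loc$ by \eqref{apriori} and \eqref{w2}.

\section{Uniform \texorpdfstring{$H^s_x$}{Hs}-estimate and Uniform Integrability}\label{sec3}

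The aim of this section is to prove Theorem \ref{reg} and to deduce the following result.

\begin{proposition}\label{UI}
Let $T<\infty$, $\ell\ge0$, and let $K\subset\Omega$ be bounded. Under \eqref{data}, the families $w(g^\e)^2$ and $w^\ell(\tilde g^\e)^2$ are uniformly integrable on $(0,T)\times K\times\V$ for the measure $\mu\dd t\dd x\dd v$.
\end{proposition}

\subsection{Interior Estimate}
\hspace*{\fill}

\begin{lemma}\label{averaging}
Let $\T H=S_0+\dv_vS_1+S_2$ on $\R\times\R^3\times\R^3$, where
\[
\|w^2(H,S_0,S_1)\|_{L^2}\le1,\qquad\|S_2\|_{L^1}\le\e,\qquad\sup_{t,x}\int|H|\dd v\le\frac1\e .
\]
Let $\|\zeta\|_{W^{1,\infty}(\R^3)}\le1$ and $s<\frac14$. Then $\varrho=\int H\zeta\dd v$ satisfies $\|\varrho\|_{L^2(\R;H^s)}\le C_s$, with $C_s$ independent of $\e$.
\end{lemma}

\begin{proof}
Clearly $\|\varrho\|_{L^2}\lesssim1$. For $0<\delta\le1$, the resolvent
\[
(1+\delta\T)^{-1}S=\int_0^\infty e^{-r}S(t-\e\delta r,x-\delta rv,v)\dd r
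\]
is a contraction on $L^1$. Write
\[
H=(1+\delta\T)^{-1}(H+\delta S_0+\delta\dv_vS_1)+\delta(1+\delta\T)^{-1}S_2,
\]
and split $\varrho=\varrho_1+\varrho_2$ accordingly. Then $\|\varrho_2\|_{L^1}\le\delta\e$.

Take the Fourier transform in $(t,x)$, and put $D=1+i\delta(\e\tau+v\cdot\xi)$. We have
\[
\widehat\varrho_1=\int\Big(\frac\zeta D(\widehat H+\delta\widehat S_0)-\delta\nabla_v\Big(\frac\zeta D\Big)\cdot\widehat S_1\Big)\dd v .
\]
Now $|\nabla_v(\zeta/D)|\lesssim(1+\delta|\xi|)/|D|$, and $\int w^{-4}|D|^{-2}\dd v\lesssim(\delta|\xi|)^{-1}$ uniformly in $\e\tau$. Hence
\[
|\widehat\varrho_1|\lesssim\frac{1+\delta^2|\xi|}{(\delta|\xi|)^{1/2}}\,\big\|w^2(\widehat H,\widehat S_0,\widehat S_1)\big\|_{L^2_v}.
\]

Let $\Pi_k$, $k\ge0$, be a smooth Littlewood--Paley projection to $|\xi|\sim2^k$, and choose $\delta=2^{-k/2}$. Then $\|\Pi_k\varrho_1\|_{L^2}\lesssim2^{-k/4}$. The projections are uniformly bounded on $L^1$ and on $L^\infty$. Integrating $\Pi_k\varrho=\Pi_k\varrho_1+\Pi_k\varrho_2$ against $\Pi_k\varrho$ gives
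\[
\|\Pi_k\varrho\|_{L^2}^2\le\|\Pi_k\varrho_1\|_{L^2}^2+2\|\Pi_k\varrho\|_{L^\infty}\|\Pi_k\varrho_2\|_{L^1}\lesssim2^{-k/2}+\frac1\e\cdot\delta\e\lesssim2^{-k/2}.
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{reg}}]
Let $\beta$ be either $\Gamma$ or $\sqrt{\e^2+\Gamma^2}-\e$. In both cases $|\beta|\le|\Gamma|$ and $|\beta'|\le\Gamma'$. Divide \eqref{ren} by $\e$ and use \eqref{coll}. Then $H=\beta(G)\mu/\e$ satisfies $\T H=S_0+\dv_vS_1+S_2$, with
\[
S_0=\Big(zE\cdot v(G\beta'-\beta)+\beta'\sqrt G\,\I[q]\Big)\mu,\qquad S_1=-\frac zmE\beta\mu,\qquad S_2=\e R\mu .
\]
By \eqref{collbd}, we have $\|w^3(H,S_0,S_1)\|_{L^2_v}\lesssim a+|E|+d$. Also $|H|\lesssim\mu/\e$.

Multiply the equation by $\chi(t)\psi(x)$, where $\chi\in C_c^\infty(0,T)$, $0\le\chi\le1$ and $\|\chi'\|_{L^1}\le2$. The commutator $\chi(v\cdot\nabla\psi)H$ joins $S_0$. The commutator $\e\chi'\psi H$ has $L^1$ norm $O(\e)$ by \eqref{apriori}, and joins $S_2$. Apply Lemma \ref{averaging} to each species and let $\chi\to1$. It follows that
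\[
\psi\av{\zeta\tilde g}\quad\text{and}\quad\psi\big\langle\sqrt{1+\tilde g^2}-1\big\rangle\quad\text{are bounded in }L^2(0,T;H^s).
\]
They are also bounded in $L^\infty(0,T;L^2)$. By Sobolev embedding and interpolation, they are bounded in $L^{2+4s/3}_{t,x}$. Since $|\tilde g|\le\sqrt{1+\tilde g^2}$ and $s<\frac14$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Estimate near the Boundary}
\hspace*{\fill}

Put $y=\av{|\tilde g|}$.

\begin{lemma}\label{layer}
If $\Omega$ is bounded, then for small $\delta>0$
\[
\int_0^T\!\!\int_{\{\dist(x,\pt\Omega)<\delta\}}y^2\dd x\dd t\lesssim\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
Take $\beta=\Gamma^2$ in \eqref{ren} and divide by $\e^2$. With $R$ as in \eqref{coll} for the function $\Gamma$, we get
\[
\T(\tilde g^2\mu)+\dv_v\Big(\frac zmE\,\Gamma\tilde g\mu\Big)=\Big(zE\cdot v(2G\Gamma'-\Gamma)\tilde g+2\Gamma'\sqrt G\,\tilde g\,\I[q]+2\Gamma R\Big)\mu .
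\]
The right-hand side and the field under $\dv_v$ are bounded in $L^1((0,T)\times\Omega\times\V)$, by \eqref{apriori}, \eqref{w2} and \eqref{collbd}.

Extend $n$ smoothly to $\overline\Omega$, with $n=-\nabla\dist(\cdot,\pt\Omega)$ near the boundary. With $\chi$ as in the previous proof, use the test function
\[
\Psi=\chi(t)\,\frac{v\cdot n(x)}{w^2}\,\min\Big\{\frac{\dist(x,\pt\Omega)}\delta,1\Big\}.
\]
It is admissible by approximation, and it vanishes on $\pt\Omega$. It satisfies $|\Psi|+|\nabla_v\Psi|\lesssim1$ and
\[
v\cdot\nabla_x\Psi=-\frac\chi\delta\one_{\{\dist<\delta\}}\frac{(v\cdot n)^2}{w^2}+O(1).
\]
Letting $\chi\to1$, we obtain $\int_0^T\int_{\{\dist<\delta\}}\av{w^{-2}(v\cdot n)^2\tilde g^2}\dd x\dd t\lesssim\delta$.

For $0<r<1$ we have $\av{\one_{|v\cdot n|<rw}}\lesssim r$. Therefore
\[
y^2\lesssim r^{-2}\av{w^{-2}(v\cdot n)^2\tilde g^2}+ra^2 .
\]
Integrate over the layer and take $r=\delta^{1/3}$.
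\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{UI}}]
By Theorem \ref{reg} and Lemma \ref{layer}, the functions $y^2$ are uniformly integrable on $(0,T)\times K$.

For $0<r<1$, let $B=\{|\tilde g|>y/r\}\subset\V$. Then $\av{\one_B}\le r$. On $B^c\cap\{G\le\Lambda\}$ we have $g^2\lesssim\Lambda y^2/r^2$, while $\av{g^2\one_{G>\Lambda}}\lesssim\eta/\log\Lambda$. Together with \eqref{small}, this gives
\[
a^2\lesssim\frac\eta{\sqrt{\log\Lambda}}+\sqrt\Lambda\,r^{1/4}(d+a^2)+\frac\Lambda{r^2}y^2 .
\]
The first two terms on the right are as small as we wish in $L^1((0,T)\times K)$, if we take $\Lambda$ large and then $r$ small. So $a^2$ is uniformly integrable, and hence so is $d+a^2$.

Now let $\mathcal B\subset(0,T)\times K\times\V$ be measurable, with sections $B_{t,x}$. As the measure of $\mathcal B$ tends to zero, the bounded function $\av{\one_{B_{t,x}}}$ tends to zero in measure. Hence $\iint(d+a^2)\av{\one_{B_{t,x}}}^{1/4}\dd x\dd t\to0$, uniformly in $\e$. Integrating \eqref{small} and letting $\Lambda\to\infty$ completes the proof.
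\end{proof}

\section{Approximate Conservation Laws and Strong Convergence}\label{sec4}

From now on the hypotheses of Theorem \ref{main} are in force, and $\e\le\frac12$. We restore the superscript $\e$, and let $g$, $q$, $E$ denote weak limits. Put $g_1^\e=\e^{-1}\IP g^\e$. By \eqref{apriori} we may pass to a subsequence such that
\begin{equation}\label{weak}
\begin{gathered}
g^\e\rightharpoonup g,\quad E^\e\rightharpoonup E\ \text{ weakly-$*$ in }L^\infty_tL^2,\qquad q^\e\rightharpoonup q\ \text{ weakly in }L^2,\\
g_1^\e\rightharpoonup g_1\ \text{ weakly in }L^1_\loc(L^2(w^\gamma\mu)).
\end{gathered}
\end{equation}
For the last limit we use \eqref{relax}, Proposition \ref{UI} and Dunford's theorem: a bounded, uniformly integrable family of Hilbert-valued functions is relatively weakly compact in $L^1$. By \eqref{relax}, $g=\bP g$. Let $U$ be the coefficients of $g$.

The main result of this section is the following.

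\begin{proposition}\label{strong}
We have $g^\e\to g$ strongly in $L^2_\loc(L^2(w\mu))$.
\end{proposition}

\subsection{Approximate Conservation Laws}
\hspace*{\fill}

Let $\Xi$ be a smooth function with $\one_{[0,1]}\le\Xi\le\one_{[0,2]}$ on $[0,\infty)$, and put
\[
\Xi_\e=\Xi\Big(\frac{m|v|^2}{24|\log\e|}\Big),\qquad\hat g^\e=\Xi_\e\tilde g^\e .
\]
For each $\ell$ we have $\av{w^\ell\one_{\Xi_\e\ne1}}\lesssim\e^6$. Let $U^\e$ be the coefficients of $\bP\hat g^\e$. Then $|U^\e|\lesssim a^\e$.

\begin{lemma}\label{vanish}
For each $\ell\ge0$, the following quantities tend to zero in $L^1_\loc$:
\begin{gather}
\av{w(g^\e)^2\one_{G^\e>2}}+\e^{-2}\av{w^\ell\one_{G^\e>2}},\label{v1}\\
\e^{-1}\big\langle w^\ell\big|\hat g^\e-g^\e-\tfrac\e4(g^\e)^2\one_{G^\e\le2}\big|\big\rangle,\label{v2}\\
\av{w|g^\e-\bP\hat g^\e|^2}+\av{w^\ell|\tilde g^\e-\bP\hat g^\e|^2}.\label{v3}
\end{gather}
\end{lemma}

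\begin{proof}
We have $\av{\one_{G^\e>2}}\lesssim\e^2(a^\e)^2$, and $\tilde g^\e\ge1/\e$ on $\{G^\e>2\}$. So \eqref{v1} follows from Proposition \ref{UI}.

On $\{G^\e\le2\}$ we have exactly $\tilde g^\e=g^\e+\frac\e4(g^\e)^2$. Hence \eqref{v2} is at most
\[
C\e^4+C\e^{-1}\av{w^\ell|g^\e|\one_{G^\e>2}}\lesssim\e^4+a^\e\big(\e^{-2}\av{w^{2\ell}\one_{G^\e>2}}\big)^{1/2},
\]
which tends to zero by \eqref{v1}.

By \eqref{v2} and \eqref{relax}, both differences in \eqref{v3} tend to zero in measure. Their weighted squares are uniformly integrable, by Proposition \ref{UI} and the bound $|\bP\hat g^\e|\lesssim a^\e w^2$. Vitali's theorem applies.
\end{proof}

In particular, $U^\e\rightharpoonup U$. For $\zeta\in\mathrm N(L)$, define the flux $J^\e_\zeta=\e^{-1}\av{v\zeta\,\IP\hat g^\e}$. By \eqref{v2},
\begin{equation}\label{flux}
J_\zeta^\e=\Big\langle\IP(v\zeta)\Big(g_1^\e+\frac14(g^\e)^2\one_{G^\e\le2}\Big)\Big\rangle+o(1)\quad\text{in }L^1_\loc .
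\end{equation}
Since $(g^\e)^2\one_{G^\e\le2}\le4(\tilde g^\e)^2$, these fluxes are bounded in $L^1_\loc$.

\begin{lemma}\label{laws}
For $\zeta\in\mathrm N(L)$ we have, in the weak sense on $[0,\infty)\times\Omega$,
\begin{equation}\label{law}
\pt_t\av{\zeta\hat g^\e}+\frac1\e\Big(\dv\av{v\zeta\,\bP\hat g^\e}-E^\e\cdot\av{zv\zeta}\Big)+\dv J^\e_\zeta=E^\e\cdot\Big\langle\frac zm\nabla_v\zeta\,\hat g^\e\Big\rangle+r^\e,
\end{equation}
where $r^\e\to0$ in $L^1_\loc$.
\end{lemma}

\begin{proof}
We drop $\e$ from $G$, $g$, $q$, $d$ and $E$. Take $\beta=\Gamma$ in \eqref{ren}, divide by $\e^2$, and integrate against $\zeta\Xi_\e$.

\emph{Step 1. The force terms.}
The function $G\Gamma'(G)-\Gamma(G)-1$ is bounded and vanishes for $G\le2$. So the force terms differ from those in \eqref{law} by at most
\[
C|E|\Big(\e^5+\big(\e^{-2}\av{w^6\one_{G>2}}\big)^{1/2}\Big).
\]
This tends to zero in $L^1_\loc$ by \eqref{v1}.

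\emph{Step 2. The conservation defect.}
Put $\Theta=\Xi_\e\Gamma'(G)\in[0,1]$. It remains to estimate
\[
\mathcal C=\e^{-3}\aav{\zeta\Theta(G'G'_*-GG_*)}.
\]
The product $\Theta\Theta_*\Theta'\Theta'_*$ is invariant under the collision symmetries. On its support all four velocities and all four densities are bounded. Since $\D\zeta=0$, symmetrization gives $\aav{\zeta\Theta\Theta_*\Theta'\Theta'_*(G'G'_*-GG_*)}=0$. By \eqref{ident},
\[
\mathcal C=\Big\langle\!\!\Big\langle\zeta\Theta\,(1-\Theta_*\Theta'\Theta'_*)\Big(\frac1\e q\sqrt{GG_*}+\frac\e4q^2\Big)\Big\rangle\!\!\Big\rangle .
\]
On the support of $\Theta$ we have $G\le3$ and $|\zeta|\lesssim w^2\lesssim|\log\e|$. Moreover $1-\Theta\le\one_B$, where $B=\{G>2\}\cup\{\Xi_\e\ne1\}$. Therefore
\[
|\mathcal C|\lesssim\e|\log\e|d^2+d\,X^{1/2},\qquad X=\e^{-2}\big\langle\!\big\langle w^4G_*\big((\one_B)_*+(\one_B)'+(\one_B)'_*\big)\big\rangle\!\big\rangle .
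\]
We have $G_*\le2+C\e^2g_*^2\one_{G_*>2}$. By \eqref{moments},
\[
X\lesssim\av{wg^2\one_{G>2}}+\e^{-2}\av{w^5\one_B}.
\]
Thus $X\to0$ in $L^1_\loc$ by \eqref{v1}, and so $\mathcal C\to0$ in $L^1_\loc$.
\end{proof}

Choose $\zeta=mv$, $\zeta=\frac12(m|v|^2-3)$ and $\zeta=\zeta_i$ in \eqref{law}. With remainders that are $o(1)$ in $L^1_\loc$, we obtain
\begin{gather}
\bar m\pt_tu^\e+\frac1\e\big(\nabla(\bar\rho^\e+\theta^\e)-\bar zE^\e\big)+\dv J^\e_{mv}=\av{z\hat g^\e}E^\e+o(1),\label{eu}\\
\frac32\pt_t\theta^\e+\frac1\e\dv u^\e+\dv J^\e_{(m|v|^2-3)/2}=E^\e\cdot\av{zv\hat g^\e}+o(1),\label{et}\\
\pt_t\sigma_i^\e+\dv J^\e_{\zeta_i}=\one_{\{i=0\}}E^\e\cdot\av{zv\hat g^\e}+o(1)\qquad(0\le i\le N).\label{es}
\end{gather}
By Definition \ref{def}(i), \eqref{ident} and \eqref{v3},
\begin{equation}\label{ep}
\dv E^\e=\sum_ic_iz_i\rho_i^\e+o(1)\quad\text{in }L^1_\loc .
\end{equation}
Multiplying \eqref{eu} and \eqref{et} by $\e$ and passing to the limit, we find
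\begin{equation}\label{constraints}
\dv u=0,\qquad\nabla(\bar\rho+\theta)=\bar zE,\qquad\dv E=\sum_ic_iz_i\rho_i .
\end{equation}
The limit $E$ is a gradient, and its potential lies in $H^1_0$ if $\Omega$ is bounded.

\subsection{Regularity and Boundary Values of Weak Limits}
\hspace*{\fill}

We have $|\Gamma'(G)\sqrt G-1|+|G\Gamma'(G)-\Gamma(G)-1|\lesssim|\sqrt G-1|$. So \eqref{ren}, \eqref{coll} and \eqref{collbd} give
\begin{equation}\label{lead}
\T(\tilde g^\e\mu)-\big(zE^\e\cdot v+\I[q^\e]\big)\mu=\e(R_0^\e+\dv_vR_1^\e),
\end{equation}
where $R_0^\e$ and $R_1^\e$ are bounded in $L^1_\loc(L^1(\dd v))$. In the limit,
\begin{equation}\label{limkin}
v\cdot\nabla_xg-zE\cdot v=\I[q].
\end{equation}
For each species, $v\cdot\nabla_xg$ is a polynomial in $v$. Its coefficients determine $\nabla\rho_i$, $\nabla u+\nabla u^T$ and $\nabla\theta$. Testing \eqref{limkin} with suitable functions in $C_c^\infty(\R^3_v)$ shows that these lie in $L^2((0,T)\times\Omega)$. By Korn's inequality, $U\in L^2(0,T;H^1(\Omega))$.

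The next lemma gives the boundary conditions. It applies to $U$ and also to the oscillations of $U^\e$.

\begin{lemma}\label{modulated}
Let $\Omega$ be bounded. Let $\chi^\e\in W^{1,1}(0,T)$ be compactly supported and bounded in $L^\infty$. Assume that $\e\pt_t\chi^\e=\chi_1^\e+\chi_2^\e$, with $\chi_1^\e$ bounded in $L^\infty$ and $\chi_2^\e\to0$ in $L^1$. If $\int\chi^\e U^\e\dd t$ converges weakly in $L^2(\Omega)$ to $(\check\rho,\check u,\check\theta)$, then $\check u,\check\theta\in H^1_0(\Omega)$, and
\[
\|\check u\|_{H^1_0}+\|\check\theta\|_{H^1_0}\lesssim\limsup_{\e\to0}\|\chi^\e\|_{L^2(0,T)}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The limit equation.}
Along a subsequence, let $\check g,\check E,\check q,\check k$ be the weak $L^2$ limits of the time integrals of $\chi^\e\tilde g^\e$, $\chi^\e E^\e$, $\chi^\e q^\e$, $\chi_1^\e\tilde g^\e$. By \eqref{v3}, both $\check g$ and $\check k$ take values in $\mathrm N(L)$, and $\check g$ has coefficients $(\check\rho,\check u,\check\theta)$. Also $\int\chi_2^\e\tilde g^\e\dd t\to0$ in $L^2$, and $\|\check q\|_{L^2}\lesssim\limsup\|\chi^\e\|_{L^2}$.

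Test \eqref{lead} with $\chi^\e(t)\Psi(x,v)$, where $\Psi\in C_c^1(\overline\Omega\times\V)$. We get
\begin{equation}\label{green}
\int_\Omega\big\langle\check g\,v\cdot\nabla_x\Psi+(\check k+z\check E\cdot v+\I[\check q])\Psi\big\rangle\dd x=\lim_{\e\to0}\frac1\e\int_0^T\!\!\int_{\pt\Omega}\chi^\e\av{(v\cdot n)\Psi\,\Gamma(G^\pt)}\dd S\dd t .
\end{equation}
In particular, $v\cdot\nabla_x\check g=\check k+z\check E\cdot v+\I[\check q]$ in $\Omega$. As above, the coefficients of $\check g$ lie in $H^1(\Omega)$.

For a fixed species, $\check k+z\check E\cdot v$ lies in the span of $1$, $v$ and $|v|^2$. Testing with functions of $v$ that annihilate this span gives
\begin{equation}\label{korn}
\big\|\nabla\check u+\nabla\check u^T-\tfrac23(\dv\check u)\mathbb I\big\|_{L^2}+\|\nabla\check\theta\|_{L^2}\lesssim\|\check q\|_{L^2}.
\end{equation}

\emph{Step 2. The boundary values.}
Near a boundary point, let $O(x)$ be a smooth field of rotations with $O(x)n(x)=e_3$ on $\pt\Omega$. Take $\Psi=\psi_1(x)\psi_2(O(x)v)\one_i$, where $\psi_1$ is supported near that point and
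\[
\psi_2\in C_c^\infty(\{v_3>0\}),\qquad\int\psi_2v_3\mu_i\dd v=0 .
\]
Since $\overline G$ does not depend on $v$, we may replace $\Gamma(G^\pt)$ by $\Gamma(G^\pt)-\Gamma(\overline G)$ in \eqref{green}. The function $\Gamma$ is Lipschitz with respect to $\sqrt G$, and
\[
\int_{\pt\Omega}\big\langle(v\cdot n)_+\big(\sqrt{G^\pt}-\sqrt{\overline G}\big)^2\big\rangle\dd S\le\mathcal E^\e .
\]
By \eqref{entropy}, the boundary term in \eqref{green} is therefore $O((\e/\alpha_\e)^{1/2})$, and it tends to zero.

Integrating by parts in \eqref{green}, we obtain $\int_{\pt\Omega}\av{(v\cdot n)\Psi\check g}\dd S=0$. So for almost every $x\in\pt\Omega$, the polynomial $\check g_i(x,\cdot)$ is constant on a half-space. This means that $\check u=0$ and $\check\theta=0$ on $\pt\Omega$. For fields in $H^1_0$, the first term in \eqref{korn} controls $\|\nabla\check u\|_{L^2}$, as one sees by integration by parts.
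\end{proof}

Taking $\chi^\e$ independent of $\e$ shows that $u,\theta\in L^2(0,T;H^1_0(\Omega))$ when $\Omega$ is bounded.

\subsection{Decay of Plasma Oscillations}
\hspace*{\fill}

\begin{proof}[\textbf{Proof of Proposition \ref{strong}}]
Let $(U_\e,E_\e)$ be the mollification of $(U,E)$ forward in time, at scale $\sqrt\e$. It converges to $(U,E)$ in $L^2((0,T)\times\Omega)$ and satisfies \eqref{constraints}. Moreover $\e\pt_tU_\e=O(\sqrt\e)$ in $L^\infty_tL^2_x$. Put
\[
(\delta\rho,\delta u,\delta\theta)=U^\e-U_\e,\qquad\delta E=E^\e-E_\e .
\]
These fields are bounded in $L^\infty_tL^2_x$ and converge weakly to zero. Below, $\psi,\psi'\in C_c^\infty(\Omega)$ and $\Phi\in C_c^\infty(\Omega;\R^3)$.

\emph{Step 1. Slow and fast variables.}
By \eqref{es}, the functions $(\sigma_i^\e,\psi)$ are bounded in $W^{1,1}(0,T)$. By \eqref{eu}, so is $(u^\e,\Phi)$ if $\dv\Phi=0$. Hence these functions converge strongly in $L^2(0,T)$. In this space we therefore have
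\begin{equation}\label{slow}
(\delta\rho_i,\psi)-\tfrac32(\delta\theta,\psi)\to0,\qquad(\delta u,\Phi)\to0\quad\text{if }\dv\Phi=0 .
\end{equation}
Combine this with \eqref{eu}, \eqref{et}, \eqref{ep} and \eqref{constraints}. With remainders that are $o(1)$ in $L^1(0,T)$,
\begin{equation}\label{fast}
\begin{aligned}
\e\pt_t(\delta\theta,\psi)&=\tfrac23(\delta u,\nabla\psi)+o(1),\\
\bar m\,\e\pt_t(\delta u,\Phi)&=\tfrac52(\delta\theta,\dv\Phi)+\bar z(\delta E,\Phi)+o(1),\\
(\delta E,\nabla\psi)&=-\tfrac32\bar z(\delta\theta,\psi)+o(1).
\end{aligned}
\end{equation}

\emph{Step 2. Covariance operators.}
Fix $0\le\chi\in C_c^\infty(0,T)$. The kernels $\int\chi\,\delta\theta(t,x)\,\delta\theta(t,x')\dd t$ are bounded in $L^2(\Omega\times\Omega)$, and the same holds for the other pairs of fields. So any subsequence has a further subsequence along which the weak limits
\[
R_\theta\psi=\lim\int\chi(\delta\theta,\psi)\delta\theta\dd t,\qquad R_E\psi=\lim\int\chi(\delta\theta,\psi)\delta E\dd t,\qquad R_u\Phi=\lim\int\chi(\delta u,\Phi)\delta u\dd t
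\]
exist and define Hilbert--Schmidt operators on $L^2$. The operators $R_\theta$ and $R_u$ are symmetric and nonnegative. We shall show that they vanish.

The integral $\int\chi\,\e\pt_t[(\delta\theta,\psi)(\delta u,\Phi)]\dd t$ is $O(\e)$. Expanding it by \eqref{fast}, and using also the last line of \eqref{fast}, we obtain
\begin{equation}\label{cov}
\tfrac23\bar mR_u\nabla\psi=\tfrac52\nabla R_\theta\psi-\bar zR_E\psi,\qquad\dv R_E\psi=\tfrac32\bar zR_\theta\psi
\end{equation}
in distributions. Testing the first identity with $\nabla\psi'$ gives
\begin{equation}\label{cov2}
\tfrac23\bar m(R_u\nabla\psi,\nabla\psi')=-\tfrac52(R_\theta\psi,\Delta\psi')+\tfrac32\bar z^2(R_\theta\psi,\psi').
\end{equation}
The first and last terms are symmetric in $\psi$ and $\psi'$. Therefore
\begin{equation}\label{commute}
(R_\theta\psi,\Delta\psi')=(R_\theta\psi',\Delta\psi).
\end{equation}

\emph{Step 3. The whole space.}
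By \eqref{commute}, the kernel of $R_\theta$ is a function in $L^2(\R^6)$ that is annihilated by $\Delta_x-\Delta_{x'}$. Its Fourier transform is supported in the null set $\{|\xi|=|\xi'|\}$, so $R_\theta=0$.

By \eqref{cov2} and nonnegativity, $R_u\nabla\psi=0$. By \eqref{slow}, $R_u\Phi=0$ if $\dv\Phi=0$. These two classes of fields span a dense subspace of $L^2(\R^3)$, so $R_u=0$.

\emph{Step 4. Bounded domains.}
By \eqref{fast}, Lemma \ref{modulated} applies to $\chi^\e=\chi(\delta\theta,\psi)$ and to $\chi^\e=\chi(\delta u,\Phi)$. These functions converge weakly to zero, so $\int\chi^\e U_\e\dd t\rightharpoonup0$. Their $L^2$ norms are bounded by $C\|\psi\|_{L^2}$ and $C\|\Phi\|_{L^2}$. Hence
\[
R_\theta\ \text{and}\ R_u\ \text{are bounded from }L^2(\Omega)\text{ to }H^1_0(\Omega).
\]
By density, \eqref{cov} holds for all $\psi\in H^1_0$. Likewise $(\nabla R_\theta\psi,\nabla\psi')=(\nabla R_\theta\psi',\nabla\psi)$ for all $\psi,\psi'\in H^1_0$.

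Let $\psi_k$ be an orthonormal basis of Dirichlet eigenfunctions, with $-\Delta\psi_k=\Lambda_k\psi_k$. The last identity gives $(\Lambda_k-\Lambda_l)(R_\theta\psi_k,\psi_l)=0$. Thus $\varphi=R_\theta\psi_k$ satisfies $-\Delta\varphi=\Lambda_k\varphi$.

The field $R_E\psi_k$ belongs to the closed subspace $\nabla H^1_0$ of $L^2$. By the second identity in \eqref{cov}, it equals $-\frac{3\bar z}{2\Lambda_k}\nabla\varphi$. The first identity in \eqref{cov} now reads
\[
\Big(\frac52+\frac{3\bar z^2}{2\Lambda_k}\Big)\nabla\varphi=\frac23\bar mR_u\nabla\psi_k\in H^1_0(\Omega).
\]
So both $\varphi$ and $\nabla\varphi$ vanish on $\pt\Omega$. The extension of $\varphi$ by zero is then an $L^2$ eigenfunction of the Laplacian on $\R^3$, and hence $\varphi=0$. This proves $R_\theta=0$.

As in Step 3, $R_u$ annihilates gradients of test functions and divergence-free test fields. By symmetry, each element of its range is a divergence-free field in $H^1_0$ that is orthogonal to all divergence-free test fields. These test fields are dense among the divergence-free fields in $H^1_0$. So $R_u=0$.

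\emph{Step 5. Conclusion.}
The subsequence and $\chi$ were arbitrary. Together with \eqref{slow}, Steps 3 and 4 show that
\[
(U^\e-U,\psi)\to0\quad\text{in }L^2(0,T),\qquad\text{for every }\psi\in C_c^\infty(\Omega).
\]
Let $K$ be a compact subset of $\Omega$, and let $\varrho_r$ be a spatial mollifier of small radius $r$. By dominated convergence, $(U^\e-U)*\varrho_r\to0$ in $L^2((0,T)\times K)$.

Each component of $U^\e$ has the form $\av{\zeta\Xi_\e\tilde g^\e}$ with $\zeta\in\mathrm N(L)$. Approximate $\zeta$ in $L^2(\mu)$ by smooth compactly supported functions, and apply Theorem \ref{reg}. This gives
\[
\lim_{r\to0}\limsup_{\e\to0}\|U^\e-U^\e*\varrho_r\|_{L^2((0,T)\times K)}=0 .
\]
Hence $U^\e\to U$ in $L^2((0,T)\times K)$. Since $|U^\e|^2\lesssim(a^\e)^2$ is uniformly integrable up to the boundary, the convergence holds in $L^2_\loc$. The proposition now follows from \eqref{v3}.
\end{proof}

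\section{Limit to the Incompressible NSFP System}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We continue along the subsequence of Section \ref{sec4}. The regularity of $U$, the constraints \eqref{constraints} and the Dirichlet conditions have already been proved.

\emph{Step 1. Strong convergence and initial data.}
By \eqref{ident}, \eqref{w2} and Proposition \ref{strong},
\[
\Big\langle w^2\Big|\frac{G^\e-1}\e-g\Big|\Big\rangle\lesssim\av{|g^\e-g|^2}^{1/2}+\e\av{w^2(g^\e)^2}\to0\quad\text{in }L^1_\loc .
\]
This is the first line of \eqref{conv}. It also shows that $\dv(E^\e-E)\to0$ in $L^1_\loc$.

In a bounded domain, the elliptic estimate $\|\nabla\phi\|_{L^1}\lesssim\|\Delta\phi\|_{L^1}$ for $\phi\in H^1_0$ gives $E^\e\to E$ in $L^1_\loc$. In $\R^3$, a curl-free field $V\in L^2$ satisfies
\[
\|V\|_{L^1(K)}\le C_R\|\dv V\|_{L^1(B_R)}+C_KR^{-3/2}\|V\|_{L^2}
\]
for large $R$. To see this, subtract the Coulomb field of $\one_{B_R}\dv V$, and apply the mean value property to the rest, which is harmonic in $B_R$. So again $E^\e\to E$ in $L^1_\loc$. Interpolation with \eqref{apriori} gives the second line of \eqref{conv}.

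After a further extraction, $\mathcal H^\e(0)\to\mathcal H_0$ and $g^\e_0:=2(\sqrt{G_0^\e}-1)/\e\rightharpoonup g_0$ in $L^2$. The functions $(G_0^\e-1)/\e$ and $\Gamma(G_0^\e)/\e$ differ from $g_0^\e$ by $O(\e)$ in $L^1(\mu\dd x\dd v)$, and the second of them is bounded in $L^2$. Hence the initial terms in \eqref{law} and in Definition \ref{def}(iii) converge to the corresponding moments of $g_0$.

\emph{Step 2. The limit of the dissipation.}
By \eqref{ident},
\[
\D g_1^\e=q^\e-\tfrac12\big((g^\e)'(g^\e)'_*-g^\e g^\e_*\big).
\]
The map $\D$ is bounded from $L^2(w^\gamma\mu)$ to $L^2(\aav\cdot)$. On each set $\{r\le|v-v_*|\le1/r\}$ the collision kernel is bounded, so the quadratic terms converge there by Proposition \ref{strong}. With \eqref{weak}, we get $\D g_1=q-\frac12(g'g'_*-gg_*)$.

Squaring the relation $g'+g'_*=g+g_*$ gives $2(g'g'_*-gg_*)=-\D(g^2)$. Therefore
\begin{equation}\label{qf}
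q=\D f,\qquad f:=g_1-\tfrac14g^2\in L^2(w^\gamma\mu)\quad\text{for a.e. }(t,x).
\end{equation}
Thus $\I[q]=-Lf$. By \eqref{limkin} and \eqref{constraints},
\begin{equation}\label{Lf}
-Lf=v\cdot\nabla_xg-zE\cdot v=A:\nabla u+\sum_{j=0}^Nv\zeta_j\cdot Y_j .
\end{equation}
Here we used that, on the $i$-th species, $\sum_{j\ge1}\zeta_jY_j=\nabla\rho_i-z_iE+\nabla\theta$.

The operator $L$ commutes with all orthogonal transformations of $v$. Hence
\[
\av{A_{kl}L^{-1}A_{k'l'}}=\lambda\big(\delta_{kk'}\delta_{ll'}+\delta_{kl'}\delta_{lk'}-\tfrac23\delta_{kl}\delta_{k'l'}\big),\qquad\av{v\zeta_i\otimes L^{-1}(v\zeta_j)}=\kappa_{ij}\mathbb I,
\]
and the mixed terms vanish by parity. From \eqref{Lf} we deduce
\begin{equation}\label{closure}
\begin{gathered}
\av{Af}=-\lambda(\nabla u+\nabla u^T),\qquad\av{v\zeta_if}=-\sum_j\kappa_{ij}Y_j,\\
\tfrac14\aav{q^2}=\av{fLf}=\frac\lambda2|\nabla u+\nabla u^T|^2+\sum_{i,j}\kappa_{ij}Y_i\cdot Y_j .
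\end{gathered}
\end{equation}

\emph{Step 3. The limit of the fluxes.}
By Propositions \ref{UI} and \ref{strong}, we have $(g^\e)^2\one_{G^\e\le2}\to g^2$ in $L^1_\loc(L^1(w^\ell\mu))$ for each $\ell$. So \eqref{flux} and \eqref{qf} give
\[
J^\e_\zeta\rightharpoonup\big\langle\IP(v\zeta)\,\big(f+\tfrac12g^2\big)\big\rangle\quad\text{weakly in }L^1_\loc .
\]
We have $\IP(mv\otimes v)=A$ and $\IP(v\zeta_i)=v\zeta_i$. Gaussian integration yields
\[
\tfrac12\av{Ag^2}=\bar m\Big(u\otimes u-\frac{|u|^2}3\mathbb I\Big),\qquad\tfrac12\av{v\zeta_0g^2}=\tfrac52\theta u,\qquad\tfrac12\av{v\zeta_ig^2}=\sigma_iu\quad(1\le i\le N).
\]

\emph{Step 4. The evolution equations.}
Test \eqref{eu} with a divergence-free field. The singular term drops out, because $E^\e$ is a gradient. In the force term, $\av{z\hat g^\e}$ converges strongly in $L^2_\loc$ and $E^\e$ converges weakly. With Step 3 and \eqref{closure}, we obtain the momentum equation in \eqref{NSFP}.

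In the same way, \eqref{es} with $i=0$ gives
\[
\pt_t\sigma_0+\tfrac52\dv(\theta u)-\dv\sum_j\kappa_{0j}Y_j=\bar zE\cdot u .
\]
By \eqref{constraints}, the right-hand side equals $\dv((\bar\rho+\theta)u)$. Since $\frac52\theta-(\bar\rho+\theta)=\sigma_0$, this is the equation for $\sigma_0$.

For $i\ge1$ we use the exact conservation of mass. By Definition \ref{def}(iii), \eqref{ident} and $v\zeta_i\perp\mathrm N(L)$,
\[
\pt_t\Big\langle\zeta_i\frac{G^\e-1}\e\Big\rangle+\dv\Big\langle v\zeta_i\Big(g_1^\e+\frac14(g^\e)^2\Big)\Big\rangle=0
\]
against test functions in $C_c^1([0,\infty)\times\overline\Omega)$. By \eqref{weak} and Proposition \ref{strong}, the flux converges weakly in $L^1_\loc$, up to the boundary. Its limit is $\sigma_iu-\sum_j\kappa_{ij}Y_j$. This proves the equation for $\sigma_i$ together with its boundary condition. In a bounded domain, test functions independent of $x$ in Definition \ref{def}(iii) show that the masses are conserved.

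\emph{Step 5. The energy inequality.}
Along a further subsequence, $g^\e\to g$ and $E^\e\to E$ almost everywhere. Then $h(G^\e)/\e^2\to\frac12g^2$ almost everywhere. In \eqref{entropy}, apply Fatou's lemma to $\mathcal H^\e(t)$. For the dissipation, use $\mathcal D^\e\ge\frac14\int\aav{(q^\e)^2}\dd x$ and weak lower semicontinuity. For almost every $t$, we obtain
\[
\frac12\int_\Omega\big(\av{g^2}+|E|^2\big)(t)\dd x+\frac14\int_0^t\!\!\int_\Omega\aav{q^2}\dd x\dd\tau\le\mathcal H_0 .
\]
Here $\av{g^2}=\sum_ic_i\rho_i^2+\bar m|u|^2+\frac32\theta^2$. Since $u$ is divergence-free and vanishes on the boundary, we also have $\frac12\int|\nabla u+\nabla u^T|^2\dd x=\int|\nabla u|^2\dd x$. So \eqref{energy} follows from \eqref{closure}. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
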